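\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\PSH}{{\rm PSH}}
\newcommand{\MA}{{\rm MA}}
\newcommand{\Osc}{{\rm Osc}}

\begin{document}

\title[Contact sets and uniform estimates]{Contact sets and uniform estimates on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^\infty$-a priori estimate for degenerate complex
Monge-Amp\`ere equations, in the general form stated by Guedj and Lu and with an
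explicit constant. The largest $t\omega$-plurisubharmonic function below the solution
touches it on a set of measure at least $t^n$. The estimate follows from this fact by
Chebyshev's inequality and the sum of a geometric series.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The construction of K\"ahler-Einstein metrics, smooth \cite{Yau78} or singular
\cite{EGZ09,BEGZ10}, depends on a bound for the oscillation of a potential in terms of
its Monge-Amp\`ere measure. The purpose of this note is to derive such a bound in a few
lines from the first properties of the Monge-Amp\`ere operator.

Throughout, $X$ is a compact connected K\"ahler manifold of dimension $n$, and $\omega$
is a smooth closed $(1,1)$-form which is semi-positive and big:
$$
\omega\geq 0 \quad\text{and}\quad V:=\int_X\omega^n>0 .
$$
We write $\PSH(X,\omega)$ for the set of $\omega$-plurisubharmonic functions, and
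$\PSH_0(X,\omega)$ for those whose supremum is $0$. We prove the main theorem of
Guedj-Lu \cite[Theorem A]{GL25} in the following explicit form.

\begin{thmA}
Let $\mu$ be a probability measure with $\PSH(X,\omega)\subset L^m(\mu)$ for some
$m>n$. Then
$$
A_m(\mu):=\sup\left\{\int_X(-\p)^m d\mu \; ; \; \p\in\PSH_0(X,\omega)\right\}
$$
is finite, and every bounded $\f\in\PSH(X,\omega)$ with
$V^{-1}(\omega+dd^c\f)^n=\mu$ satisfies
$$
\Osc_X(\f)\leq \frac{3m}{m-n}\,A_m(\mu)^{1/m}.
$$
\end{thmA}

Here is the argument. Let $u_t$ be the largest $t\omega$-psh function below $\f$, and
let $c(t)$ be its maximum. As $t$ goes from $1$ to $0$, the number $c(t)$ goes from
$\sup_X\f$ to $\inf_X\f$. The contact set $\{u_t=\f\}$ has $\mu$-measure at least
$t^n$, and on this set $u_{2t}$ lies at least $c(2t)-c(t)$ below its own maximum.
Chebyshev's inequality gives
$$
c(2t)-c(t)\leq 2A_m(\mu)^{1/m}\,t^{1-n/m},
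$$
and we add these inequalities for $t=\frac12,\frac14,\frac18,\dots$

Sections \ref{sec:env} and \ref{sec:main} contain the complete proof. The rest of the
note shows that the same argument yields Ko{\l}odziej's Orlicz criterion, the estimates
for big classes and for collapsing families, and a stability estimate. The bound for
unbounded solutions in \cite[Theorem B]{GL25} is obtained there as an application of
Theorem A, and we do not revisit it.

\medskip

\noindent{\it Comparison with other works.}
Yau \cite{Yau78} used Moser iteration, and B{\l}ocki \cite{Blo05} the
Alexandrov-Bakelman-Pucci principle; both work with a K\"ahler reference form.
Ko{\l}odziej's method \cite{Kol98}, extended to degenerate classes in
\cite{EGZ09,EGZ08,DP10,BEGZ10}, first dominates $\mu$ by the Monge-Amp\`ere capacity,
then iterates a nonlinear inequality between capacities of sublevel sets.
Guo-Phong-Tong \cite{GPT23} replace capacities by auxiliary Monge-Amp\`ere equations,
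solved by Yau's theorem, and conclude with De Giorgi's lemma. Auxiliary equations are
also used in the more recent proofs of Guedj-Lu \cite{GL25b}, who reduce to Yau's
estimate, and of Dang-Zhang-Zhou \cite{DZZ26}, who combine them with envelopes and
De Giorgi's lemma.

The closest proof to ours is that of \cite{GL25}, from which we take the idea of
testing the integrability hypothesis on envelopes built from $\f$. Guedj and Lu use the
envelope of $\chi\circ\f$, for a concave weight $\chi$ constructed from the
distribution function of $\f$. They bound its Monge-Amp\`ere measure and its energy,
integrate a second order differential inequality for $\chi$, and apply the domination
principle. Our proof needs no weight, energy, differential inequality or domination
principle. Nor does it use capacities, auxiliary global equations or a recursion: each
increment $c(2t)-c(t)$ is bounded independently of the others.

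The lower bound on the measure of the contact set is not new. It follows by integrating
an inequality for the envelopes $P_\omega(b\f-(b-1)\phi)$, $b>1$, used by
Darvas-Di Nezza-Lu \cite{DDL21} (see also \cite[Section 2]{BLZ26}), which is the case of
a linear weight in the key lemma of \cite{GL25}. It is a complex analogue of the measure
estimate for touching paraboloids (see e.g. \cite{Sav07}). We prove it directly. Our
contribution is the observation that it implies Theorem A at once, through the maxima
$c(t)$; we are not aware of an earlier occurrence of this step.

\section{Envelopes and their contact sets}\label{sec:env}

\subsection{Monge-Amp\`ere measures}

A function $u\not\equiv-\infty$ is $\omega$-psh if $u+g$ is plurisubharmonic whenever
$g$ is a smooth local potential of $\omega$. We set $\omega_u=\omega+dd^cu$. The set
$\PSH_0(X,\omega)$ is bounded in $L^1(X)$. Since $\omega\geq 0$, constants are
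$\omega$-psh and $\PSH(X,t\omega)$ increases with $t>0$.

For bounded $\omega$-psh functions, Bedford-Taylor theory defines the products
$\omega_{u_1}\wedge\dots\wedge\omega_{u_n}$. They are multilinear, and they are
positive measures of mass $V$ by Stokes' theorem (see \cite{GZ17}). We quote two
classical local facts.

\begin{itemize}
\item {\it Locality} \cite[Corollary 4.3]{BT87}. If $u,v$ are bounded and
$\omega$-psh, then $\omega_{\max(u,v)}^n=\omega_u^n$ on $\{u>v\}$.
\item {\it Balayage} \cite[Proposition 9.1]{BT82}. If $u$ is bounded and psh in an open
set $U\subset\C^n$ and $B\Subset U$ is a ball, there is a bounded psh function
$\hat u\geq u$ in $U$ with $\hat u=u$ in $U\setminus\overline B$ and
$(dd^c\hat u)^n=0$ in $B$.
\end{itemize}

Each has a textbook consequence, Propositions \ref{pro:comp} and \ref{pro:bal}, whose
proof we recall for completeness.

\begin{prop}[Comparison principle]\label{pro:comp}
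If $u,v$ are bounded and $\omega$-psh, then
$$
\int_{\{u\leq v\}}\omega_v^n\leq\int_{\{u\leq v\}}\omega_u^n .
$$
\end{prop}

\begin{proof}
For $\e>0$, locality gives
$$
\int_{\{u\leq v\}}\omega_v^n+\int_{\{u>v+\e\}}\omega_u^n
\leq\int_X\omega_{\max(u,v+\e)}^n=\int_X\omega_u^n .
$$
Let $\e\to0$.
\end{proof}

\subsection{Envelopes}

For $h:X\to\R$ bounded and upper semi-continuous, set
$$
P_\omega(h):=\sup\{u\in\PSH(X,\omega)\; ;\; u\leq h\}.
$$
The upper semi-continuous regularization of this supremum is $\omega$-psh and still
lies below $h$. Hence $P_\omega(h)$ is itself $\omega$-psh, and
$\inf_Xh\leq P_\omega(h)\leq h$.

\begin{prop}\label{pro:bal}
If $h$ is continuous and $u=P_\omega(h)$, then $\omega_u^n$ is carried by $\{u=h\}$.
\end{prop}

\begin{proof}
Suppose $u(x)<h(x)$, and let $g$ be a potential of $\omega$ near $x$. As $u$ is upper
and $h$ is lower semi-continuous, there is a constant $a$ with $u+g<a<h+g$ in a
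coordinate ball around $x$. The balayage of $u+g$ in a smaller ball $B\ni x$ stays
below $a$, by the maximum principle. Subtracting $g$ and extending by $u$, we get an
$\omega$-psh function between $u$ and $h$. It must equal $u$, so $\omega_u^n=0$ in $B$.
\end{proof}

\subsection{The size of the contact set}

\begin{lem}\label{lem:contact}
Let $\f$ be a bounded $\omega$-psh function and $\mu=V^{-1}\omega_\f^n$. Then
$$
\mu\big(P_{t\omega}(\f)=\f\big)\geq t^n \qquad\text{for all } 0<t\leq1 .
$$
\end{lem}

\begin{proof}
As $\f$ is upper semi-continuous, there are continuous functions $h_j$ decreasing to
$\f$. The envelopes $w_j=P_{t\omega}(h_j)$ decrease to a $t\omega$-psh function lying
between $P_{t\omega}(\f)$ and $\f$, that is, to $P_{t\omega}(\f)$.

By Proposition \ref{pro:bal}, applied to $t\omega$, the measure $(t\omega+dd^cw_j)^n$
is carried by $\{w_j=h_j\}\subset\{\f\leq w_j\}$. Using $(1-t)\omega\geq0$ and then the
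comparison principle, we get
$$
t^nV=\int_{\{\f\leq w_j\}}(t\omega+dd^cw_j)^n
\leq\int_{\{\f\leq w_j\}}(\omega+dd^cw_j)^n
\leq V\mu(\f\leq w_j).
$$
The sets $\{\f\leq w_j\}$ decrease to $\{P_{t\omega}(\f)=\f\}$, and the lemma follows.
\end{proof}

\section{Global \texorpdfstring{$L^\infty$}{L-infinity} bounds}

\subsection{Proof of Theorem A}\label{sec:main}

Write $A=A_m(\mu)$. It is finite for a standard reason. Otherwise there are
$\p_j\in\PSH_0(X,\omega)$ with $\|\p_j\|_{L^m(\mu)}\geq4^j$. The series
$\sum_{j\geq1}2^{-j}\p_j$ converges in $L^1(X)$ and defines an $\omega$-psh function
lying below each $2^{-j}\p_j$, hence not in $L^m(\mu)$.

For $0<t\leq1$ we set
$$
u_t=P_{t\omega}(\f)\quad\text{and}\quad c(t)=\sup_Xu_t .
$$
Both are non-decreasing in $t$, and $c(1)=\sup_X\f$.

\smallskip

\noindent{\it The limit of $c(t)$.}
As $t\downarrow0$, the functions $u_t$ decrease to a function $u_0$ with
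$\inf_X\f\leq u_0\leq\f$. It is $t\omega$-psh for every $t>0$, hence psh, hence
constant. Thus $u_0=\inf_X\f$. If $b>\inf_X\f$, the nested open sets $\{u_t<b\}$ cover
the compact space $X$, so one of them is $X$. Therefore $c(t)\to\inf_X\f$.

\smallskip

\noindent{\it From $t$ to $2t$.}
Fix $0<t\leq\frac12$ and consider
$$
\p=\frac{u_{2t}-c(2t)}{2t}\in\PSH_0(X,\omega).
$$
On the contact set $\{u_t=\f\}$ we have $u_{2t}\leq\f=u_t\leq c(t)$. By Lemma
\ref{lem:contact},
\begin{equation}\label{eq:key}
\mu\left(-\p\geq\frac{c(2t)-c(t)}{2t}\right)\geq t^n .
\end{equation}
Since $\int_X(-\p)^md\mu\leq A$, Chebyshev's inequality gives
$$
c(2t)-c(t)\leq2A^{1/m}t^{\gamma},\qquad\text{where }\gamma:=1-\frac nm>0 .
$$

\smallskip

\noindent{\it Conclusion.}
Adding these inequalities for $t=2^{-k}$, $k\geq1$, we obtain
$$
\sup_X\f-\inf_X\f\leq\frac{2A^{1/m}}{2^\gamma-1}
\leq\frac{2A^{1/m}}{\gamma\log2}\leq\frac{3m}{m-n}\,A^{1/m}.
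$$
This proves Theorem A. \qed

\subsection{Measures with a density}\label{sec:density}

Inequality \eqref{eq:key} uses no integrability hypothesis. It therefore gives a more
general bound, akin to the capacity criteria of \cite{Kol98,BGZ08}.

\begin{prop}\label{pro:tail}
Let $\f$ be a bounded $\omega$-psh function, $\mu=V^{-1}\omega_\f^n$, and
$F(s)=\sup\{\mu(\p\leq-s)\, ;\, \p\in\PSH_0(X,\omega)\}$. Then
$$
\Osc_X(\f)\leq4\int_0^{+\infty}F(s)^{1/n}ds .
$$
\end{prop}

\begin{proof}
Let $s_k$ be the value of $(c(2t)-c(t))/(2t)$ at $t=2^{-k}$. Then
$$
\Osc_X(\f)=\sum_{k\geq1}2^{1-k}s_k
=\int_0^{+\infty}\Big(\sum_{k\,:\,s_k\geq s}2^{1-k}\Big)ds .
$$
By \eqref{eq:key}, every $k$ in the inner sum satisfies $2^{-k}\leq F(s)^{1/n}$. That
sum is thus at most $4F(s)^{1/n}$.
\end{proof}

We recover Ko{\l}odziej's criterion \cite{Kol98}, which covers densities in $L^p$,
$p>1$, and in $L(\log L)^m$, $m>n$. Fix a volume form $dV_X$.

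\begin{coro}
Let $H:\R^+\to[1,+\infty)$ be increasing, with $\int_0^{+\infty}H^{-1/n}<+\infty$.
If $\f$ is bounded and $\omega$-psh, $V^{-1}\omega_\f^n=fdV_X$ and
$\int_XfH(\log(1+f))\,dV_X\leq B$, then $\Osc_X(\f)$ is bounded in terms of
$X,\omega,dV_X,H$ and $B$.
\end{coro}

\begin{proof}
By the uniform version of Skoda's theorem \cite[Theorem 8.11]{GZ17}, there are
$\alpha,C>0$ with $\int_Xe^{-2\alpha\p}dV_X\leq C$ for all $\p\in\PSH_0(X,\omega)$.
Splitting $\{\p\leq-s\}$ according to whether $f\leq e^{\alpha s}$ or not, we find
$$
F(s)\leq Ce^{-\alpha s}+\frac{B}{H(\alpha s)} .
$$
We conclude by Proposition \ref{pro:tail}.
\end{proof}

\section{Extensions}

\subsection{Big classes and stability}

Let $\theta$ be a smooth closed real $(1,1)$-form whose cohomology class is big, and let
$V_\theta$ be the largest non-positive $\theta$-psh function. A $\theta$-psh function
$u$ has {\it minimal singularities} if $u\geq V_\theta-C$ for some constant $C$. We
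recall from \cite{BEGZ10} that such functions are locally bounded in a dense Zariski
open set $\Omega$, the ample locus, and that $\int_\Omega(\theta+dd^cu)^n$ is a positive
number independent of $u$. We let $\MA(u)$ be the probability measure proportional to
$1_\Omega(\theta+dd^cu)^n$. Proposition \ref{pro:comp} holds for these measures, with
the same proof.

Fix $\theta$-psh functions $\f,\phi$ with minimal singularities, and set $\mu=\MA(\f)$.
The role of $t\omega$-psh functions is now played by the functions $(1-t)\phi+tw$, with
$w\in\PSH(X,\theta)$.

\begin{lem}\label{lem:big}
For $0<t\leq1$ there is a largest $w_t\in\PSH(X,\theta)$ such that
$v_t:=(1-t)\phi+tw_t\leq\f$. It has minimal singularities, and $\mu(v_t=\f)\geq t^n$.
\end{lem}

\begin{proof}
Since $w_1=\f$, we may assume $t<1$. Let $h_j$ be continuous functions decreasing to
$\f$. Consider the $\theta$-psh functions $w$ with $(1-t)\phi+tw\leq h_j$. They include
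$V_\theta-C$, for some $C$ independent of $j$. They are uniformly bounded above on a
ball in $\Omega$, hence on $X$, because $\PSH_0(X,\theta)$ is bounded in $L^1(X)$. Let
$w^j$ be their regularized supremum. The $\theta$-psh function $v^j=(1-t)\phi+tw^j$ lies
below $h_j$ almost everywhere, hence everywhere. So $w^j$ is the largest member of the
family, and the decreasing limit $w_t=\lim_jw^j\geq V_\theta-C$ is the required
function.

The obstacle $(h_j-(1-t)\phi)/t$ is lower semi-continuous in $\Omega$, so the proof of
Proposition \ref{pro:bal} shows that $\MA(w^j)$ is carried by $\{v^j=h_j\}$. Hence
$$
t^n=t^n\int_{\{\f\leq v^j\}}\MA(w^j)\leq\int_{\{\f\leq v^j\}}\MA(v^j)
\leq\mu(\f\leq v^j),
$$
and the sets $\{\f\leq v^j\}$ decrease to $\{v_t=\f\}$.
\end{proof}

\begin{theorem}\label{thm:big}
Assume that $\int_X(-\p)^md\mu\leq A$ for all $\p\in\PSH_0(X,\theta)$, where $m>n$. Set
$M=\Osc_\Omega(\phi-V_\theta)$ and
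$$
T=\frac{3m}{m-n}\big(A^{1/m}+M\big),\quad
\delta=\int_\Omega(\phi-\f)_+\,d\mu,\quad
\tau=\frac{m-n}{mn+m-n}.
$$
Then
$$
\Osc_\Omega(\f-\phi)\leq T
\quad\text{and}\quad
\sup_\Omega(\phi-\f)\leq(T+1)\max(\delta^\tau,\delta).
$$
\end{theorem}

For $\phi=V_\theta$, the first inequality is the a priori estimate in big classes of
\cite{BEGZ10,GL25}. For $\theta=\omega$, the second is the stability estimate of
\cite{GL25}, with explicit constants.

\begin{proof}
Set $c(t)=\sup_\Omega(v_t-\phi)$ and $\p_t=w_t-\sup_Xw_t$. Since
$v_t-\phi=t(w_t-\phi)$ and $\p_t\leq V_\theta\leq0$, we have in $\Omega$
\begin{equation}\label{eq:big}
c(t)-(\f-\phi)\leq c(t)-(v_t-\phi)
=t\Big(\sup_\Omega(\p_t-\phi)+\phi-\p_t\Big)\leq t(M-\p_t).
\end{equation}
The right-hand side tends to $0$ in $L^1(X)$ as $t\to0$. Thus
$\f\geq\phi+\limsup_{t\to0}c(t)$ almost everywhere, hence everywhere, and
$\limsup_{t\to0}c(t)\leq\inf_\Omega(\f-\phi)$.

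By Lemma \ref{lem:big}, we have $\f-\phi\leq c(t)$ on a subset of $\Omega$ of
$\mu$-measure at least $t^n$. If $t\leq\frac12$, then \eqref{eq:big} gives
$c(2t)-c(t)\leq2t(M-\p_{2t})$ on this set. Chebyshev's inequality yields
$c(2t)-c(t)\leq2(A^{1/m}+M)t^\gamma$, with $\gamma=1-n/m$. Summing over
$t/2,t/4,\dots$, we obtain
$$
c(t)-\inf_\Omega(\f-\phi)\leq Tt^\gamma\qquad\text{for }0<t\leq1 .
$$
The case $t=1$ is the first claim.

On the same set $\phi-\f\geq-c(t)$, so $-c(t)\leq t^{-n}\delta$. Therefore
$$
\sup_\Omega(\phi-\f)\leq Tt^\gamma+t^{-n}\delta .
$$
The second claim follows by taking $t=\min(1,\delta^{1/(n+\gamma)})$, or by letting
$t\to0$ if $\delta=0$.
\end{proof}

\subsection{Collapsing families}

The volume $V$ does not appear in the bound of Theorem A. As in \cite{GL25}, this gives
the uniform estimates of \cite{EGZ08,DP10}.

\begin{coro}
Let $\Theta$ be a K\"ahler form, and let $\mu$ be a probability measure with
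$\PSH(X,\Theta)\subset L^m(\mu)$ for some $m>n$. Then the oscillation of a bounded
$\omega$-psh solution of $V^{-1}\omega_\f^n=\mu$ is bounded independently of the
semi-positive and big form $\omega\leq\Theta$.
\end{coro}

\begin{proof}
Since $\PSH_0(X,\omega)\subset\PSH_0(X,\Theta)$, the constant $A_m(\mu)$ for $\omega$ is
at most the one for $\Theta$, which is finite.
\end{proof}

\end{document}
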